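\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\veca{{\boldsymbol a}}
\def\vecb{{\boldsymbol b}}
\def\vecc{{\boldsymbol c}}
\def\vece{{\boldsymbol e}}
\def\vecm{{\boldsymbol m}}
\def\vecp{{\boldsymbol p}}
\def\vecs{{\boldsymbol s}}
\def\vecu{{\boldsymbol u}}
\def\vecv{{\boldsymbol v}}
\def\vecw{{\boldsymbol w}}
\def\vecx{{\boldsymbol x}}
\def\vecy{{\boldsymbol y}}
\def\vecz{{\boldsymbol z}}
\def\bn{{\boldsymbol 0}}
\def\one{{\mathbf 1}}
\def\scrB{{\mathcal B}}
\def\scrO{{\mathcal O}}
\def\scrU{{\mathcal U}}
\def\SL{\operatorname{SL}}
\def\vol{\operatorname{vol}}
\def\conv{\operatorname{conv}}
\def\Hom{\operatorname{Hom}}
\newcommand{\col}{\: : \:}

\title[The collision kernel in three and more dimensions]{The collision kernel of the periodic Lorentz gas in three and more dimensions}
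\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Boltzmann-Grad limit, transport through a periodic array of spherical scatterers is described by a collision kernel which has been known explicitly only in dimension two and, for short flights, in dimension three. We determine the three-dimensional kernel for all flight times and all impact parameters. It is the sum of a linear function and one integral of a piecewise rational function, and we prove that this integral is not elementary. In every higher dimension we express the kernel by finite sums over empty lattice polytopes, and show that it is exactly a polynomial for short flights.
\end{abstract}

\maketitle

A kinetic equation can be used quantitatively only when its collision kernel is known. For the Lorentz gas \cite{Lorentz} with randomly placed scatterers there is no difficulty: the low density limit is the linear Boltzmann equation, whose kernel is the cross section of one scatterer \cite{Gallavotti}, \cite{Spohn}, \cite{BBS}. When the scatterers form a lattice in $\RR^d$, Marklof and Str\"ombergsson \cite{partI}, \cite{partII} proved that the limit is a random flight with memory. Its kernel contains a second factor $\Phi_\bn(\xi,\vecw,\vecz)$, the probability density that a particle which leaves a scatterer with exit parameter $-\vecz$ hits the next one after time $\xi$ with impact parameter $\vecw$. This factor is defined abstractly, as the probability that a random lattice misses a cylinder.

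For $d=2$, an elementary formula for $\Phi_\bn$ is the main result of \cite{partIII}. It was found independently by Caglioti and Golse \cite{CG} and by Bykovskii and Ustinov \cite{BU}. For $d\geq3$ there are sharp bounds and asymptotic formulae \cite{lprob}, \cite{partIV}. The only exact formula for the kernel that we know of is \cite[Theorem 1.4]{partIV}, which says that for $d=3$ it is linear in $\xi$ up to a threshold $\xi_1(\vecw,\vecz)\in(\frac14,1]$. For $d\geq4$ the known behaviour at small $\xi$ is $\Phi_\bn=\zeta(d)^{-1}+O(\xi)$ \cite[Theorem 1.1]{partIV}.

Here we compute the three-dimensional kernel in its whole range (Theorem \ref{thm3d}), and show that, in contrast with the planar case, no elementary formula exists (Theorem \ref{thmnonelem}). We also give a finite formula in every dimension (Theorem \ref{thmalld}). For $d\geq4$ it is less explicit, and the number of its terms grows with $\xi$. Proposition \ref{propunbdd} shows that no inclusion-exclusion identity can avoid this, but we do not rule out bounded formulae of some other kind.

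The new geometric fact is that, for $d=3$, the lattice points in the cylinder span a connected subgraph of a Farey graph. This resembles Conway's description of the small values of a binary quadratic form \cite{Conway}, although the function involved here is not quadratic, or even continuous. The combination of inclusion-exclusion with mean value formulae for random lattices goes back to Schmidt \cite{Schmidt58}, and the cancellation that leaves only empty polytopes is known from the work of Klain \cite{Klain} and of Edelman and Reiner \cite{ER}. In a related problem, with a cylinder centered at a lattice point, Cheung and Chevallier \cite{CC} reduced the two-dimensional L\'evy constant to a triple integral by a different method.

\centerline{-----}

We first recall the definition of the kernel and put it in convenient coordinates. The three-dimensional formula and its non-elementary nature come next, followed by general dimension. The last two parts concern the free path length and the behaviour for large $\xi$.

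\centerline{-----}

Let $d\geq3$ and $n=d-1$. Let $\scrB$ be the open unit ball in $\RR^n$ and $v_n$ its volume. Vectors are rows. The collision kernel of \cite{partII} for three consecutive velocities $\vecv_0,\vecv,\vecv_+$ and flight time $\xi$ is
\[
\sigma(\vecv,\vecv_+)\,\Phi_\bn\big(\xi,\vecb(\vecv,\vecv_+),-\vecs(\vecv,\vecv_0)\big),
\]
where $\sigma$, $\vecb$ and $\vecs$ are the cross section, impact parameter and exit parameter of a single scatterer. By \cite[Theorem 4.4]{partI}, for $\vecw,\vecz\in\scrB$ the number $\Phi_\bn(\xi,\vecw,\vecz)$ is the probability that a random lattice of covolume one containing the point $(\xi,\vecw+\vecz)$ is disjoint from $(0,\xi)\times(\scrB+\vecz)$. The probability measure is that of \cite[Section 7.1]{partI}. It gives mass $\zeta(d)^{-1}$ to the lattices in which the given point is primitive, and on these it is invariant under the stabilizer of the point in $\SL(d,\RR)$. All other lattices meet the cylinder.

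Divide the first coordinate, which we call the height, by $\xi$, and put
\begin{gather*}
\vecu=\vecw+\vecz,\qquad \vecy=(1,\vecu),\qquad D=\scrB+\vecz,\qquad D'=\vecu-D=\scrB+\vecw,\\
\Omega=D\cup D',\qquad K=(0,1)\times D .
\end{gather*}
Both $D$ and $D'$ contain $\bn$ and $\vecu$. A lattice of covolume $1/\xi$ in which $\vecy$ is primitive has the form
\[
L=\{(h,\vecx+h\vecu)\col \vecx\in\Lambda,\ h\in\chi(\vecx)+\ZZ\},
\]
with a lattice $\Lambda\subset\RR^n$ of covolume $1/\xi$ and $\chi\in\Hom(\Lambda,\RR/\ZZ)$. Under the invariant probability measure $\PP$, the lattice $\Lambda$ is Haar distributed and, given $\Lambda$, the character $\chi$ is uniform. Thus
\begin{equation}\label{def}
\zeta(d)\,\Phi_\bn(\xi,\vecw,\vecz)=\PP(S=\emptyset),\qquad S:=L\cap K .
\end{equation}

Almost surely $\chi(\vecx)\neq0$ for all $\vecx\in\Lambda\setminus\{\bn\}$. Each such $\vecx$ then has exactly one lift $(h(\vecx),\vecp(\vecx))\in L$ with $0<h(\vecx)<1$, and
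\[
\vecp(\vecx)=\vecx+h(\vecx)\vecu,\qquad h(-\vecx)=1-h(\vecx),\qquad \vecp(-\vecx)=\vecu-\vecp(\vecx).
\]
For $k\geq1$ we have $k\vecp(\vecx)=\vecp(k\vecx)+m\vecu$ with $0\leq m\leq k-1$. By convexity, $\vecp(k\vecx)\in D$ therefore implies $\vecp(\vecx)\in D$. Hence, for primitive $\vecx$,
\begin{equation}\label{prim}
S\text{ contains a lift of a multiple of }\vecx\iff\vecp(\vecx)\in\Omega .
\end{equation}

We use the mean value formulae of Siegel and Rogers \cite{Siegel}, \cite{Rogers}, \cite{Schmidt59}. Let $f\geq0$ be measurable and $1\leq k<n$. The sum of $f$ over all linearly independent $k$-tuples in $\Lambda$ has expectation $\xi^k\int f$. For primitive $k$-tuples (those which extend to a basis), and for positively oriented bases,
\begin{equation}\label{siegel}
\EE\sum_{\text{primitive}}f=\frac{\xi^k\int f}{\zeta(n)\cdots\zeta(n-k+1)},\qquad
\EE\sum_{\text{bases}}f=\frac{\xi^{n-1}\int f\,d\mu_{1/\xi}}{\zeta(2)\cdots\zeta(n)} .
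\end{equation}
Here $d\mu_V=\delta(\det(\vecx_1,\ldots,\vecx_n)-V)\,d\vecx_1\cdots d\vecx_n$. For $n=2$, with $(a,b)^\perp=(-b,a)$,
\[
\int f\,d\mu_V=\int_{\RR^2}\int_\RR f\Big(\vecx,\,t\vecx+V\frac{\vecx^\perp}{\|\vecx\|^2}\Big)\,dt\,d\vecx .
\]
The values of $\chi$ on a primitive tuple or a basis are independent and uniform.

\centerline{-----}

Now let $d=3$. The union $\Omega$ of two unit discs has area $2F(\frac12\|\vecw-\vecz\|)$, where
\[
F(t)=\pi-\arccos t+t\sqrt{1-t^2}.
\]
For $\vecp_1,\vecp_2\in\RR^2$ put $\vecp_3=\vecu-\vecp_1-\vecp_2$ and
\[
\Delta_1=\det(\vecp_2,\vecp_3),\qquad \Delta_2=\det(\vecp_3,\vecp_1),\qquad \Delta_3=\det(\vecp_1,\vecp_2).
\]
Define the bounded set
\[
\scrU=\{(\vecp_1,\vecp_2)\col\text{at least two of }\vecp_1,\vecp_2,\vecp_3\text{ lie in }\Omega\},
\]
and write $x_+=\max(x,0)$.

\begin{thm}\label{thm3d}
Let $d=3$. For all $\xi>0$ and $\vecw,\vecz\in\scrB$,
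\begin{equation}\label{main}
\Phi_\bn(\xi,\vecw,\vecz)=\frac1{\zeta(3)}\Big(1-\frac6{\pi^2}F\big(\tfrac12\|\vecw-\vecz\|\big)\,\xi+\frac{\xi}{\pi^2}\,W(\xi^{-1},\vecw,\vecz)\Big),
\end{equation}
where
\begin{equation}\label{Wdef}
W(V,\vecw,\vecz)=
\begin{cases}
\displaystyle\int_\scrU\sum_{i=1}^3\frac{(\Delta_i-V)_+}{\prod_{j\neq i}(\Delta_i-\Delta_j)}\,d\vecp_1\,d\vecp_2&\text{if }\vecw+\vecz\neq\bn,\\[14pt]
\frac12\,\mu_V(\scrU)&\text{if }\vecw+\vecz=\bn .
\end{cases}
\end{equation}
\end{thm}

As a function of $V$, the integrand in \eqref{Wdef} is the tent function of integral $\frac12$ with corners at $\Delta_1,\Delta_2,\Delta_3$. Note that
\begin{equation}\label{diffs}
\Delta_3-\Delta_2=\det(\vecp_1,\vecu),\quad \Delta_1-\Delta_3=\det(\vecp_2,\vecu),\quad \Delta_2-\Delta_1=\det(\vecp_3,\vecu).
\end{equation}
So if the components of $\vecp_1,\vecp_2$ orthogonal to $\vecu$ are fixed, the other two integrations are those of a piecewise linear function over finitely many polygons, and are elementary.

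The term $W$ vanishes for small $\xi$, and \eqref{main} then becomes \cite[Theorem 1.4]{partIV}. As a second check, for $\vecw=\vecz=\bn$ and $1\leq\xi\leq2/\sqrt3$ the bracket in \eqref{main} evaluates to
\[
1-\tfrac3\pi\xi+\tfrac6\pi\big(\sqrt{\xi^2-1}-\arccos\xi^{-1}\big).
\]
This vanishes at $\xi=2/\sqrt3$, the density of the hexagonal lattice, as it must.

The proof of Theorem \ref{thm3d} starts from a property of discs of equal radius.

\begin{lem}\label{corner}
Suppose that an open disc $D_0$ of radius $r$ contains $\bn$ and $\vecu$, but neither $X$ nor $\vecu-X$. Put $X'=X-\vecu$ and let $k,l\geq1$. Then every open disc of radius $r$ which contains $P$ and $P+kX+lX'$ contains the parallelogram $P+[0,k]X+[0,l]X'$.
\end{lem}

\begin{proof}
If $\vecc$ is the center of $D_0$, then
\[
2X\cdot X'=\|X-\vecc\|^2+\|\vecu-X-\vecc\|^2-\|\vecc\|^2-\|\vecu-\vecc\|^2>0 .
\]
If $X$ and $X'$ are parallel, the parallelogram is thus the segment joining the two given points, and we are done. Otherwise let $\omega\in(\frac\pi2,\pi)$ be the angle between $X$ and $-X'$.

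We use the inscribed angle theorem in the following form. Let $[A,B]$ be a chord of an open disc of radius $r$, and $\beta=\arcsin(\|A-B\|/2r)$. Every point $C$ with $\angle ACB>\pi-\beta$ lies in the disc. Conversely, every point of the disc on the far side of the chord from the center satisfies this inequality. (For a diameter, both sides count as far.)

The segment $[X,\vecu-X]$ has its midpoint $\vecu/2$ in $D_0$ and its endpoints outside, so it contains a chord $[A,B]$ of $D_0$. One of the points $\bn,\vecu$ is on the far side of this chord; call it $C$. It sees $[X,\vecu-X]$ under the angle $\omega$, so $\omega\geq\angle ACB>\pi-\beta$. Hence
\[
2r\sin\omega<\|A-B\|\leq\|X+X'\|\leq\|kX+lX'\| .
\]
Now let a disc of radius $r$ contain $P$ and $P+kX+lX'$. Its chord through these two points is longer than $2r\sin\omega$, so the corresponding angle $\beta'$ exceeds $\pi-\omega$. The corners $P+kX$ and $P+lX'$ see this chord under an angle at least $\omega>\pi-\beta'$, and so lie in the disc. The claim follows by convexity.
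\end{proof}

The \emph{Farey graph} of $\Lambda$ has as vertices the pairs $\pm\vecx$ of primitive vectors, two of them being joined if they form a basis. It is connected, and it is the edge graph of a triangulation of a disc with all vertices on the boundary circle. If $\vecx,\vecx'$ is a basis, the neighbours of $\pm\vecx$ are $\pm(\vecx'+j\vecx)$, $j\in\ZZ$, and consecutive ones are adjacent. Define
\[
\lambda(\pm\vecx)=\min\big(\|\vecp(\vecx)-\vecz\|,\|\vecp(\vecx)-\vecw\|\big),\qquad \scrO_r=\{\pm\vecx\col\lambda(\pm\vecx)<r\}.
\]
The function $\lambda$ is well defined because $\vecp(-\vecx)=\vecu-\vecp(\vecx)$. Each $\scrO_r$ is finite. By \eqref{prim}, $S=\emptyset$ if and only if $\scrO_1=\emptyset$.

\begin{lem}\label{fan}
Let $r\geq1$ and let $\vecx,\vecx'$ be a basis of $\Lambda$ with $\pm\vecx\notin\scrO_r$. Then the integers $j$ with $\pm(\vecx'+j\vecx)\in\scrO_r$ are consecutive.
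\end{lem}

\begin{proof}
Let $D_1$ and $D_2=\vecu-D_1$ be the open discs of radius $r$ centered at $\vecz$ and $\vecw$, in some order. Both contain $\bn$ and $\vecu$. Put $X=\vecp(\vecx)$ and $X'=X-\vecu$. By assumption neither disc contains $X$ or $\vecu-X$.

Let $P_j=\vecp(\vecx'+j\vecx)$. Comparing heights, we see that each step $P_{j+1}-P_j$ equals $X$ or $X'$. If the lemma fails then, after shifting the index, there is $q\geq2$ such that $P_0$ and $P_q$ lie in $D_1\cup D_2$ while $P_1,\ldots,P_{q-1}$ do not. Write
\[
Y=P_q-P_0=kX+lX',\qquad k+l=q,
\]
where $k$ and $l$ count the steps of the two kinds.

Suppose first that $P_0$ and $P_q$ lie in the same disc. Then $P_1$ lies in it too, by convexity if $kl=0$ and by Lemma \ref{corner} if $k,l\geq1$. This is a contradiction.

We may therefore assume $P_q\in D_1$ and $P_0\in D_2$, so that $\vecu-P_0\in D_1$. We show that $X\in D_1$, which is again a contradiction.

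If $k,l\geq1$, then $D_1$ contains the midpoint of $P_q$ and $\vecu-P_0$, namely
\[
Z=\tfrac12(\vecu+Y)=X+\alpha X+\beta X',\qquad \alpha=\tfrac{k-1}2,\quad\beta=\tfrac{l-1}2 .
\]
Since $(1+\alpha+\beta)X=Z+\beta\vecu$, the point $X$ is a convex combination of $Z$, $\vecu$ and $\bn$. Thus $X\in D_1$.

If $kl=0$, the points $P_0,\ldots,P_q$ are equally spaced on a line, and $M=\frac12(P_0+P_q)$ lies in $[P_1,P_{q-1}]$. As $D_1$ contains $P_q$ but not $P_{q-1}$, we have $M\notin D_1$. Likewise $M\notin D_2$, that is, $\vecu-M\notin D_1$. On the other hand the disc $D_1-\frac12Y$ contains
\[
M=P_q-\tfrac12Y\qquad\text{and}\qquad\vecu-M=\vecu-P_0-\tfrac12Y .
\]
Apply Lemma \ref{corner} with $M$ in place of $X$, with $P=\vecu-M$, and with both multipliers equal to one. It shows that $D_1-\frac12Y$ contains $\bn$ and $\vecu$. So $D_1$ contains the segments $[\bn,\frac12Y]$ and $[\vecu,\vecu+\frac12Y]$. Since $q\geq2$, the point $X$ lies on the first if $Y=qX$, and on the second if $Y=qX'$.
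\end{proof}

Let $N_0$, $N_1$ and $N_2$ be the numbers of vertices, edges and triangles of the Farey graph which have all their vertices in $\scrO_1$.

\begin{prop}\label{euler}
Almost surely the subgraph induced on $\scrO_1$ is empty or connected, and
\begin{equation}\label{eulereq}
\one\{S=\emptyset\}=1-N_0+N_1-N_2 .
\end{equation}
\end{prop}

\begin{proof}
Almost surely $\lambda$ is injective. Indeed, fix two independent integer combinations $\vecx,\vecx'$ of a basis of $\Lambda$, and their heights $h,h'$. For $\vecc,\vecc'\in\{\vecw,\vecz\}$, the equation $\|\vecx+h\vecu-\vecc\|^2=\|\vecx'+h'\vecu-\vecc'\|^2$ is polynomial in the basis. It does not hold identically, since $\vecx'$ can move along a line while $\vecx$ and the covolume stay fixed. So it defines a null set.

Take two vertices of $\scrO_1$. Among the simple paths joining them in the Farey graph, choose one on which the maximum $r$ of $\lambda$ is least; it exists because the sublevel sets of $\lambda$ are finite. Suppose that $r\geq1$. The maximum is attained at a single vertex $\pm\vecx$, which is not an endpoint. We have $\pm\vecx\notin\scrO_r$, while all other vertices of the path are in $\scrO_r$. By Lemma \ref{fan}, the two neighbours of $\pm\vecx$ on the path can be joined inside $\scrO_r$. This contradicts the minimality of $r$. Hence $r<1$, which proves connectedness.

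Draw the edges as non-crossing chords of a circle. A bounded face of the subgraph induced on $\scrO_1$ is a convex polygon inscribed in the circle, and is a union of Farey triangles. It is a single triangle, since otherwise one of its diagonals would belong to the induced subgraph. So there are exactly $N_2$ bounded faces, and Euler's formula gives $N_0-N_1+N_2=1$ whenever $\scrO_1\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3d}]
We take expectations in \eqref{eulereq}. By \eqref{siegel},
\[
\EE N_0=\frac{\xi}{2\zeta(2)}\int_0^1\int_{\RR^2}\one_\Omega(\vecx+h\vecu)\,d\vecx\,dh=\frac6{\pi^2}F\big(\tfrac12\|\vecw-\vecz\|\big)\,\xi .
\]
Let $T$ be the number of Farey triangles with at least two vertices in $\scrO_1$. Every edge lies in two triangles, so $2N_1=(T-N_2)+3N_2$, that is, $N_1-N_2=\frac12T$.

Each Farey triangle can be written in six ways as $\{\pm\vecx_1,\pm\vecx_2,\pm\vecx_3\}$ with $(\vecx_1,\vecx_2)$ a positively oriented basis and $\vecx_1+\vecx_2+\vecx_3=\bn$. These differ by cyclic permutations and a common sign. The sum of the heights $h_i=h(\vecx_i)$ is $1$ for one sign and $2$ for the other. So exactly three of the six bases satisfy $h_1+h_2<1$, and for these $\vecp(\vecx_1)+\vecp(\vecx_2)+\vecp(\vecx_3)=\vecu$. With $V=1/\xi$, \eqref{siegel} gives
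\[
\EE(N_1-N_2)=\frac{\xi}{6\zeta(2)}\int_{\substack{h_1,h_2>0\\h_1+h_2<1}}\int\one_\scrU(\vecx_1+h_1\vecu,\vecx_2+h_2\vecu)\,d\mu_V\,dh_1\,dh_2 .
\]
Since $6\zeta(2)=\pi^2$, it remains to identify the integral with $W$. For $\vecu=\bn$ this is immediate.

For $\vecu\neq\bn$ substitute $\vecp_i=\vecx_i+h_i\vecu$, which has Jacobian one. With $h_3=1-h_1-h_2$,
\[
\det(\vecx_1,\vecx_2)=\det(\vecp_1-h_1\vecu,\vecp_2-h_2\vecu)=h_1\Delta_1+h_2\Delta_2+h_3\Delta_3,
\]
because both sides are affine in $(h_1,h_2)$ and agree at the vertices of the simplex. By \eqref{diffs}, the gradient in $(h_1,h_2)$ vanishes only if $\vecp_1$ and $\vecp_2$ are parallel to $\vecu$, and then the determinant is $0\neq V$. We may therefore integrate the delta function over $(h_1,h_2)$ first. The $\Delta_i$ are distinct for almost all $(\vecp_1,\vecp_2)$, and the Hermite-Genocchi formula for the second divided difference of $(\,\cdot\,-V)_+$ gives
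\[
\int_{\substack{h_1,h_2>0\\h_1+h_2<1}}\delta\Big(\sum_ih_i\Delta_i-V\Big)\,dh_1\,dh_2=\sum_{i=1}^3\frac{(\Delta_i-V)_+}{\prod_{j\neq i}(\Delta_i-\Delta_j)} .
\]
In view of \eqref{def}, this proves \eqref{main}.
\end{proof}

\centerline{-----}

In the plane, the kernel is piecewise rational and its integrals are expressed by logarithms and dilogarithms \cite{partIII}. One might hope that the integral in \eqref{Wdef} can be evaluated in similar terms. Recall that a function of $\xi$ is \emph{Liouvillian} if it lies in a differential field obtained from $\CC(\xi)$ by finitely many adjunctions of algebraic functions, integrals and exponentials of integrals. All elementary functions, and all polylogarithms of them, are Liouvillian.

\begin{thm}\label{thmnonelem}
Let $d=3$ and $0<\|\vecz\|<1$. There is an open interval on which $\xi\mapsto\Phi_\bn(\xi,-\vecz,\vecz)$ is analytic and not Liouvillian.
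\end{thm}

\begin{proof}
We may take $\vecz=(t,0)$ with $0<t<1$. Then $\vecu=\bn$ and $\Omega=D\cup(-D)$. Put
\[
H_\pm(\alpha)=\sin2\alpha\pm2t\cos\alpha,\qquad V_1=\max_{|\alpha|\leq\pi/2}H_+,\qquad V_2=\max_{|\alpha|\leq\pi/2}H_- .
\]
Then $0<V_2<V_1$ and $H_-(\alpha)=H_+(\alpha+\pi)$. The critical points of $H_+$ on $\CC/2\pi\ZZ$ solve $2\sin^2\alpha+t\sin\alpha=1$. There are four of them, all real and nondegenerate, with values $\pm V_1$ and $\pm V_2$. The value $V_1$ is attained where $\sin\alpha=s:=\frac14(\sqrt{t^2+8}-t)\in(\frac12,\frac1{\sqrt2})$.

Consider a line at distance $p>0$ from $\bn$, with normal $(\cos\theta,\sin\theta)$, which meets $D$. Then $p=\sin\alpha+t\cos\theta$ with $|\alpha|<\frac\pi2$, and the chord has length $\ell=2\cos\alpha$. Two points of this chord have determinant at most
\[
p\ell=\sin2\alpha+2t\cos\alpha\cos\theta\leq V_1 .
\]
So the maximum of $|\det|$ on $\overline D\times\overline D$ is $V_1$, and it is attained only by the two points $(t+s,\pm\sqrt{1-s^2})$. Neither of them is in $-\overline D$, and their sum and difference are outside $\overline\Omega$.

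Let $V<V_1$ be close to $V_1$. By compactness, if $\det(\vecp_1,\vecp_2)=V$ and $\vecp_1,\vecp_2\in\Omega$, then $\vecp_3\notin\Omega$, and each of $\vecp_1,\vecp_2$ lies in only one of $\pm D$. Using cyclic permutations and sign changes, we get $\mu_V(\scrU)=3\mu_V(\Omega\times\Omega)=12g(V)$, where $g(V)=\mu_V(D\times D)$. By Theorem \ref{thm3d},
\begin{equation}\label{slice}
\zeta(3)\Phi_\bn(V^{-1},-\vecz,\vecz)=1-\frac{6F(t)}{\pi^2V}+\frac6{\pi^2}\,\frac{g(V)}V .
\end{equation}

Describe $\vecp_1,\vecp_2$ by the line $(p,\theta)$ through them and their coordinates $s_1,s_2$ on it. Then $\det(\vecp_1,\vecp_2)=p(s_2-s_1)$ and $d\vecp_1\,d\vecp_2=|s_2-s_1|\,ds_1\,ds_2\,dp\,d\theta$. Hence $g(V)/V=\iint p^{-3}(p\ell-V)_+\,dp\,d\theta$. Differentiate twice, integrate over $\theta$, and put $\tau=\tan\alpha$. The result is
\begin{equation}\label{ell}
\frac{d^2}{dV^2}\frac{g(V)}V=\frac1{V^3}\iint\ell^3\,\delta(p\ell-V)\,dp\,d\theta=\frac{16}{V^3}\,I(V),
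\end{equation}
where
\begin{gather*}
I(V)=\int_{Q>0}\frac{d\tau}{(1+\tau^2)^2\sqrt{Q(\tau)}},\\
Q(\tau)=(1+\tau^2)^2(H_+-V)(V-H_-)=4t^2(1+\tau^2)-\big(V(1+\tau^2)-2\tau\big)^2 .
\end{gather*}
By \eqref{slice} and \eqref{ell} it suffices to show that $I$ is not Liouvillian.

For complex $V\neq0$, the polynomial $Q$ has degree four and $Q(\pm i)=4$. Its roots correspond bijectively to the solutions of $H_+(\alpha)=V$ in $\CC/2\pi\ZZ$. They are thus distinct unless $V\in\{\pm V_1,\pm V_2\}$, and at each of these values exactly one pair collides, in a nondegenerate way. For a cycle $c$ on the curve $\eta^2=Q(\tau)$, punctured above $\tau=\pm i$, let $I_c$ be the integral of $(1+\tau^2)^{-2}\eta^{-1}d\tau$ over $c$. These periods continue analytically to $\CC\setminus\{0,\pm V_1,\pm V_2\}$.

For $V_2<V<V_1$, the polynomial $Q$ has two real roots, which bound the interval $\{Q>0\}$. The cycle $c_1$ above this interval vanishes at $V_1$, and $I_{c_1}=2I$. As $V$ decreases to $V_2$, the two non-real roots collide at the maximum point of $H_-$. This point is interior to the interval, since $H_+>H_-$ there. Let $c_2$ be the cycle above the segment joining the non-real roots; it vanishes at $V_2$. The two segments cross once. So $c_1$ and $c_2$ cross at two points, which are exchanged by $\eta\mapsto-\eta$ and have the same sign. Their intersection number is therefore $\pm2$. Neither $I_{c_1}$ nor $I_{c_2}$ is identically zero, since as $V\to V_j$ the period $I_{c_j}$ tends to $2\pi i$ times a nonzero residue at the node.

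By the Picard-Lefschetz formula \cite{AGV}, a loop around $V_1$ fixes $I_{c_1}$ and adds $\pm2I_{c_1}$ to $I_{c_2}$. A loop around $V_2$ fixes $I_{c_2}$ and adds $\pm2I_{c_2}$ to $I_{c_1}$. It follows that $I_{c_1}$ and $I_{c_2}$ are linearly independent and lie in the span of the branches of $I$. On their span the two loops generate the same group as $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which is free of rank two. But the monodromy group of a Liouvillian function with finitely many singular points has a solvable subgroup of finite index \cite{Khovanskii}, and this property passes to subgroups and quotients. Hence $I$ is not Liouvillian.
\end{proof}

\centerline{-----}

We return to arbitrary $d\geq3$. Call a finite set $C\subset\ZZ^d$ an \emph{empty configuration} if it contains $\bn$ and $\vece_1$, spans $\RR^d$, and is both the set of vertices and the set of integer points of $\conv C$. The group $\Gamma=\{\gamma\in\SL(d,\ZZ)\col\vece_1\gamma=\vece_1\}$ acts on empty configurations. Let $g_C$ be the order of the stabilizer of $C$.

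There are only finitely many orbits with $\vol(\conv C)$ below a given bound. Indeed, all $d\times d$ minors formed from points of $C$ are then bounded. Using $\Gamma$, we can put a nonsingular matrix whose rows are $\vece_1$ and $n$ other points of $C$ into Hermite normal form. Cramer's rule then bounds the remaining points.

Let $M$ be the matrix with rows $(1,\vecu)$ and $(h_i,\vecx_i+h_i\vecu)$, $i=1,\ldots,n$, and define
\begin{equation}\label{Rdef}
R(\xi,\vecw,\vecz)=\frac{\xi^{d-2}}{\zeta(2)\cdots\zeta(d-1)}\sum_C\frac{(-1)^{\#C}}{g_C}\int_{\RR^n}\int\prod_{\vecm\in C\setminus\{\bn,\vece_1\}}\one_K(\vecm M)\,d\mu_{1/\xi}\,dh .
\end{equation}
The sum runs over representatives of the finitely many orbits with $\vol(\conv C)\leq v_n\xi$. Each integral is the measure of a bounded set defined by linear and quadratic inequalities. Put
\[
\xi_1=\Big(\sup_{\vecp_1,\ldots,\vecp_n\in\Omega}|\det(\vecp_1,\ldots,\vecp_n)|\Big)^{-1}>2^{1-d},\qquad
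\xi_2=\frac{2^n}{v_n\big(1-\max(\|\vecw\|,\|\vecz\|)\big)^n} .
\]

\begin{thm}\label{thmalld}
Let $d\geq3$ and $\vecw,\vecz\in\scrB$. There are positive numbers $c_k=c_k(\vecw,\vecz)$, with $c_0=1$ and $c_1=\vol(\Omega)/(2\zeta(d-1))$, such that for all $\xi>0$
\begin{equation}\label{alld}
\zeta(d)\,\Phi_\bn(\xi,\vecw,\vecz)=\sum_{k=0}^{d-2}(-1)^kc_k\,\xi^k+R(\xi,\vecw,\vecz).
\end{equation}
The term $R$ vanishes for $\xi\leq\xi_1$, and $(-1)^{d-1}R>0$ for $\xi>\xi_1$. For $\xi>\xi_2$ the polynomial in \eqref{alld} equals $-R$.
\end{thm}

Thus $\Phi_\bn$ is a polynomial in $\xi$ of degree exactly $d-2$ on $(0,\xi_1]$, and on no larger interval. By the last assertion, all the $c_k$ are obtained by interpolation from $d-1$ values of the finite sum \eqref{Rdef}.

\begin{proof}
For $A\subset S$, let $\overline A\subset\Lambda\setminus\{\bn\}$ be its image under $(h,\vecp)\mapsto\vecp-h\vecu$. For a subspace $E\subset\RR^n$ put
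\[
\psi(E)=\sum_{A\subset S,\ \operatorname{span}\overline A=E}(-1)^{\#A},\qquad\text{so that}\qquad \one\{S=\emptyset\}=\sum_E\psi(E).
\]
We have $\psi(\{\bn\})=1$, and $\psi(E)=0$ unless $\overline S\cap E$ spans $E$. If it does, $\psi(E)$ is the M\"obius number of the matroid of these vectors. By Whitney's broken circuit theorem \cite{Rota},
\begin{equation}\label{whitney}
1\leq(-1)^{\dim E}\psi(E)\leq\#\{\text{bases of $E$ contained in }\overline S\}.
\end{equation}
Note that $\overline S$ lies in the bounded open convex set $\Sigma=\bigcup_{0<h<1}(D-h\vecu)=\conv(D\cup(-D'))$, which contains $\bn$.

Let $1\leq k<n$. For a $k$-dimensional subspace $E$ spanned by vectors of $\Lambda$, the number $\psi(E)$ is determined by $\Lambda\cap E$ and the restriction of $\chi$ to it. Fix a measurable rule which selects one basis of each lattice of rank $k$ in $\RR^n$. Then $(-1)^k\sum_{\dim E=k}\psi(E)$ is the sum, over the primitive $k$-tuples of $\Lambda$, of a nonnegative function of the tuple and its heights. This function does not depend on $\xi$. By \eqref{siegel}, the expectation of the sum is $c_k\xi^k$ with $c_k$ independent of $\xi$. By \eqref{whitney} and the mean value formula for independent tuples, $c_k\leq\vol(\Sigma)^k$. Also $c_k>0$, since $\overline S$ contains $k$ independent vectors with positive probability. The value of $c_1$ follows from \eqref{prim} and \eqref{siegel}.

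It remains to treat $E=\RR^n$. The set $K\cup\{\bn,\vecy\}$ is convex, and $\bn,\vecy$ are extreme points of it. Group the sets $A\subset S$ according to
\[
C'=L\cap\conv(A\cup\{\bn,\vecy\})\subset S\cup\{\bn,\vecy\}.
\]
The sets $A$ with a given $C'$ are the subsets of $C'\setminus\{\bn,\vecy\}$ which contain all vertices of $\conv C'$ other than $\bn,\vecy$. Their signs cancel unless every point of $C'$ is a vertex. So $\psi(\RR^n)=\sum(-1)^{\#C'}$, summed over those sets $C'\subset S\cup\{\bn,\vecy\}$ which have the form $CM$, where $C$ is an empty configuration and the rows of $M$ are a positively oriented basis of $L$ beginning with $\vecy$. Each $C'$ determines the orbit of $C$, and arises from $g_C$ such bases. Moreover $\vol(\conv C)/\xi\leq\vol K=v_n$. Now \eqref{siegel} gives $\EE\,\psi(\RR^n)=R$, which proves \eqref{alld}.

By \eqref{whitney}, $(-1)^nR\geq0$, with strict inequality exactly when $\overline S$ spans $\RR^n$ with positive probability. By multilinearity, the supremum of $|\det|$ on $\Sigma^n$ is $1/\xi_1$, and it is not attained. Independent vectors of $\Lambda$ have $|\det|\geq1/\xi$, so $\overline S$ cannot span if $\xi\leq\xi_1$. If $\xi>\xi_1$, there are $\vecx_1,\ldots,\vecx_n\in\Sigma$ with determinant exactly $1/\xi$, and heights $h_i\in(0,1)$ with $\vecx_i+h_i\vecu\in D$. These conditions on a basis of covolume $1/\xi$ are open, so $\overline S$ spans with positive probability.

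Finally, if $\xi>\xi_2$, Minkowski's theorem gives a nonzero $\vecx\in\Lambda$ with $\|\vecx\|<1-\max(\|\vecw\|,\|\vecz\|)$. Then $\vecp(\vecx)\in D$. Hence $\Phi_\bn=0$, which is the last assertion.
\end{proof}

In dimension three, Proposition \ref{euler} replaces the infinitely many orbits in \eqref{Rdef} by the subsets of a single configuration, the lifts of one Farey triangle. This is impossible in all higher dimensions.

\begin{prop}\label{propunbdd}
Let $d\geq4$ and $q\geq2$. There are $\xi,\vecw,\vecz$ such that, with positive probability, $S$ consists of exactly two points $\veca,\vecb$, each forming a primitive pair with $\vecy$, and $\ZZ\vecy+\ZZ\veca+\ZZ\vecb$ has rank three and index $q$ in the intersection of its span with $L$.
\end{prop}

Suppose that $\one\{S=\emptyset\}=\sum_{A\subset S}c(A)$ holds almost surely for all parameters, where $c(A)$ depends only on the isomorphism class of $(L,\vecy,A)$. The cases $\#S=0$ and $\#S=1$ force $c(\emptyset)=1$ and $c(\{\veca\})=c(\{\vecb\})=-1$. The proposition then forces $c(\{\veca,\vecb\})=1$ for every $q$. So for $d\geq4$ any such identity involves infinitely many classes.

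\begin{proof}
For $\vecm=(i,j,k)\in\ZZ^3$ put $h(\vecm)=(i+qj)/q+k/(2q)$ and
\[
f(\vecm)=i^2+j^2-(1-k)j+k\big(j-qi+q^2(i+qj)\big)+Nk(k-1)-\tfrac12 .
\]
For large $N$, the quadratic part of $f$ is positive definite and $f>0$ whenever $k\notin\{0,1\}$. For $k=0$, we have $f\leq0$ only at $(0,0,0)$ and $(0,1,0)$. For $k=1$, the condition $h\geq0$ means $i+qj\geq0$. If $i+qj\geq1$, then $f\geq q^2-\frac14(q^2+1)-\frac12>0$. If $(i,j)=(mq,-m)$, then $f=m(m-1)(q^2+1)-\frac12$. So the only points with $0\leq h\leq1$ and $f\leq0$ are
\[
(0,0,0),\qquad(0,1,0),\qquad(0,0,1),\qquad(q,-1,1).
\]
At all four $f=-\frac12$, and their heights are $0$, $1$, $\frac1{2q}$, $\frac1{2q}$. The last three have determinant $\pm q$.

Since $n\geq3$, we can write $f(\vecm)$ as a positive multiple of $\|\varphi(\vecm)-\vecz\|^2-1$, with $\varphi:\RR^3\to\RR^n$ linear and injective. Put $\vecu=\varphi(0,1,0)$ and $\vecw=\vecu-\vecz$; then $\vecw,\vecz\in\scrB$. The map $(h,\varphi)$ sends $\ZZ^3$ to a lattice of rank three containing $\vecy$, whose projection along $\vecy$ spans a plane in $\RR^n$. Complete it to a lattice $L$ by $d-3$ vectors whose projections are orthogonal to this plane and to each other, and have length $3$. Let $1/\xi$ be the covolume. As $\Sigma\subset2\scrB$, the only points of $L$ in $\overline K$ are $\bn$, $\vecy$ and two interior points $\veca,\vecb$ with the required properties. This persists under small perturbations of $L$ which fix $\vecy$ and the covolume.
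\end{proof}

\centerline{-----}

The remaining functions of the theory are integrals of $\Phi_\bn$, see \cite[Section 1]{partIV}. The kernel for a generic initial point is
\begin{equation}\label{int1}
\Phi(\xi,\vecw)=\int_\xi^\infty\int_\scrB\Phi_\bn(\eta,\vecw,\vecz)\,d\vecz\,d\eta .
\end{equation}
The densities of the free path length between collisions, and from a generic point, are
\begin{equation}\label{int2}
\overline\Phi_\bn(\xi)=\frac1{v_n}\int_\scrB\int_\scrB\Phi_\bn(\xi,\vecw,\vecz)\,d\vecw\,d\vecz,\qquad
\Phi(\xi)=v_n\int_\xi^\infty\overline\Phi_\bn(\eta)\,d\eta .
\end{equation}
For $d=3$, the first two terms of \eqref{main} were integrated in \cite[Corollary 1.6]{partIV}. Theorem \ref{thm3d} therefore yields, for every $\xi>0$,
\[
\overline\Phi_\bn(\xi)=\frac\pi{\zeta(3)}-\frac{3\pi^2+16}{\pi^2\zeta(3)}\,\xi+\frac{\xi}{\pi^3\zeta(3)}\int_\scrB\int_\scrB W(\xi^{-1},\vecw,\vecz)\,d\vecw\,d\vecz .
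\]
For general $d\geq3$, Theorem \ref{thmalld} shows that on $(0,2^{1-d}]$ the densities $\overline\Phi_\bn(\xi)$ and $\Phi(\xi)$ are polynomials of degree $d-2$ and $d-1$, respectively.

\centerline{-----}

Our last result concerns long flights in dimension three. The leading asymptotics, for example $\Phi(\xi)\sim\frac\pi{48\zeta(3)}\xi^{-2}$, were found in \cite{partIV}. Because \eqref{main} has the same form for all parameters, they extend to complete and convergent expansions.

\begin{thm}\label{thmtame}
Let $d=3$. The functions $\xi\mapsto\Phi_\bn(\xi,\vecw,\vecz)$ and $\xi\mapsto\Phi(\xi,\vecw)$ are real analytic outside finite sets, whose sizes are bounded independently of $\vecw$ and $\vecz$. Each of $\overline\Phi_\bn(\xi)$ and $\Phi(\xi)$ is real analytic outside a finite set, and for all large $\xi$ equals a convergent series
\[
\sum_{j=0}^J(\log\xi)^j\sum_{k\geq k_0}a_{jk}\,\xi^{-k/m}
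\]
with integers $J\geq0$, $m\geq1$ and $k_0$.
\end{thm}

\begin{proof}
A function is called constructible if it is a finite sum of finite products of globally subanalytic functions and logarithms of positive globally subanalytic functions. By Cluckers and Miller \cite[Theorem 1.3]{CM}, if $f(x,y)$ is constructible and integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is constructible. The area of $\Omega$ and both expressions in \eqref{Wdef} are convergent integrals of functions which are semialgebraic jointly in the integration variables and the parameters. Hence $\Phi_\bn$ is constructible on $\RR_{>0}\times\scrB\times\scrB$, and so are the functions in \eqref{int1} and \eqref{int2}.

Globally subanalytic functions are analytic on the cells of a finite cell decomposition, and in one variable they have convergent Puiseux expansions at infinity \cite{vdDM}. Taking $\xi$ as the last coordinate of the decomposition gives the uniform bound on the number of singular points. The logarithm of a positive Puiseux series is a multiple of $\log\xi$ plus a Puiseux series, which gives the stated expansion.
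\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps}, Vol.~II, Birkh\"auser, 1988.

\bibitem{BBS} C. Boldrighini, L.~A. Bunimovich and Ya.~G. Sinai, On the Boltzmann equation for the Lorentz gas, J. Statist. Phys. 32 (1983) 477--501.

\bibitem{BU} V.~A. Bykovskii and A.~V. Ustinov, The statistics of particle trajectories in the inhomogeneous Sinai problem for a two-dimensional lattice, Izv. Math. 73 (2009) 669--688.

\bibitem{CG} E. Caglioti and F. Golse, On the Boltzmann-Grad limit for the two dimensional periodic Lorentz gas, J. Stat. Phys. 141 (2010) 264--317.

\bibitem{CC} Y. Cheung and N. Chevallier, About the value of the two dimensional L\'evy's constant, arXiv:2107.01907.

\bibitem{CM} R. Cluckers and D.~J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, Duke Math. J. 156 (2011) 311--348.

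\bibitem{Conway} J.~H. Conway, \emph{The sensual (quadratic) form}, Mathematical Association of America, 1997.

\bibitem{vdDM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996) 497--540.

\bibitem{ER} P. Edelman and V. Reiner, Counting the interior points of a point configuration, Discrete Comput. Geom. 23 (2000) 1--13.

\bibitem{Gallavotti} G. Gallavotti, Divergences and the approach to equilibrium in the Lorentz and the wind-tree models, Phys. Rev. 185 (1969) 308--322.

\bibitem{Khovanskii} A. Khovanskii, \emph{Topological Galois theory}, Springer, 2014.

\bibitem{Klain} D.~A. Klain, An Euler relation for valuations on polytopes, Adv. Math. 147 (1999) 1--34.

\bibitem{Lorentz} H. Lorentz, Le mouvement des \'electrons dans les m\'etaux, Arch. N\'eerl. 10 (1905) 336--371.

\bibitem{partIII} J. Marklof and A. Str\"ombergsson, Kinetic transport in the two-dimensional periodic Lorentz gas, Nonlinearity 21 (2008) 1413--1422.

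\bibitem{partI} J. Marklof and A. Str\"ombergsson, The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems, Ann. of Math. 172 (2010) 1949--2033.

\bibitem{partII} J. Marklof and A. Str\"ombergsson, The Boltzmann-Grad limit of the periodic Lorentz gas, Ann. of Math. 174 (2011) 225--298.

\bibitem{partIV} J. Marklof and A. Str\"ombergsson, The periodic Lorentz gas in the Boltzmann-Grad limit: asymptotic estimates, Geom. Funct. Anal. 21 (2011) 560--647.

\bibitem{Rogers} C.~A. Rogers, Mean values over the space of lattices, Acta Math. 94 (1955) 249--287.

\bibitem{Rota} G.-C. Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions, Z. Wahrsch. Verw. Gebiete 2 (1964) 340--368.

\bibitem{Schmidt58} W. Schmidt, The measure of the set of admissible lattices, Proc. Amer. Math. Soc. 9 (1958) 390--403.

\bibitem{Schmidt59} W. Schmidt, Masstheorie in der Geometrie der Zahlen, Acta Math. 102 (1959) 159--224.

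\bibitem{Siegel} C.~L. Siegel, A mean value theorem in geometry of numbers, Ann. of Math. 46 (1945) 340--347.

\bibitem{Spohn} H. Spohn, The Lorentz process converges to a random flight process, Comm. Math. Phys. 60 (1978) 277--290.

\bibitem{lprob} A. Str\"ombergsson, On the probability of a random lattice avoiding a large convex set, Proc. London Math. Soc. 103 (2011) 950--1006.

\end{thebibliography}

\end{document}
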